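# A short proof of the vector-valued Littlewood–Paley–Stein inequality for symmetric diffusion semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that martingale cotype and type imply the one-sided Littlewood–Paley–Stein inequalities for every symmetric diffusion semigroup. We give a short real-variable proof of the full theorem. The martingale inequality directly bounds the $g$-functions of fractional order less than $1/q$, and Euler's beta integral shows that the set of admissible orders is closed under addition. No renorming, interpolation or theory of analytic semigroups is used. The same argument proves the discrete-time theorem.

## 1. Introduction

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. An operator is *symmetric submarkovian* if it preserves positivity, is a contraction on every $L_p(\Omega)$, $1\le p\le\infty$, and is selfadjoint on $L_2(\Omega)$. For $p<\infty$ it extends to a contraction on $L_p(\Omega;X)$ for every Banach space $X$. We write $\|\cdot\|_p$ for both scalar and vector-valued $L_p$ norms.

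Throughout, $T_t=e^{-tA}$ is a semigroup of such operators, strongly continuous on $L_2$, and $\mathsf F$ is the projection onto its fixed points. It is a *symmetric diffusion semigroup* if also $T_t1=1$. We will not need this last condition.

A Banach space $X$ has *martingale cotype* $q\in[2,\infty)$ with constant $\mathfrak m\ge1$ if every finite $X$-valued $L_q$-martingale satisfies
$$\sum_{j=1}^n\mathbb E\|M_j-M_{j-1}\|^q\le \mathfrak m^q\,\mathbb E\|M_n\|^q .$$
It has *martingale type* $q\in(1,2]$ with constant $\tau$ if every such martingale satisfies $\mathbb E\|M_n-M_0\|^q\le\tau^q\sum_j\mathbb E\|M_j-M_{j-1}\|^q$. Put
$$G_kf=\Big(\int_0^\infty\|t^k\partial_t^kT_tf\|_X^q\,\frac{dt}t\Big)^{1/q}.$$

**Theorem 1** (Xu [X1, Theorem 2], for diffusion semigroups). *Let $1<p<\infty$, let $k\ge1$ be an integer, and let $f\in L_p(\Omega;X)$.*

*(i) If $X$ has martingale cotype $q$ with constant $\mathfrak m$, then*
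$$\|G_kf\|_p\le C(p,q,k,\mathfrak m)\,\|f\|_p .$$

*(ii) If $X$ has martingale type $q$ with constant $\tau$, then*
$$\|f\|_p\le\|\mathsf Ff\|_p+C(p,q,k,\tau)\,\|G_kf\|_p .$$

### Previous results and proofs

The scalar case is due to Stein [S]. Martínez, Torrea and Xu [MTX] treated subordinated Poisson semigroups and asked about general semigroups. Hytönen and Naor [HN] treated the heat semigroup on $\mathbb R^n$ for $p=q$.

Xu's proof of Theorem 1 has three stages.

1. Pisier's renorming theorem [P1], a spectral estimate and Kato's criterion show that the semigroup is analytic on $L_q(\Omega;X)$, as in [P2].
2. Analyticity and the argument of [HN] give the case $p=q$.
3. Stein's complex interpolation, applied to fractional integrals of complex order, combines this case with an $L_p$ inequality for ergodic means from [MTX].

Hytönen and Lappas [HL] made this route quantitative. A second proof by Xu [X2] covers more general semigroups and gives good constants in $p$. It uses Fendler's dilation, singular integrals and holomorphic functional calculus, and it still takes analyticity on $L_p(\Omega;X)$ as an input.

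Sharp orders of the constants have been studied for Euclidean semigroups with kernel bounds [HXZ] and for Hilbert spaces $X$ [LLL]. Fractional orders were treated in [BFGM], as a consequence of Theorem 1. In the scalar case, Trevisan [Tr] proved Stein's multiplier theorem without interpolation.

### What is new

The new contribution is the proof. Its core, Section 3, consists of three elementary steps.

1. The increments $(T_t-T_{at})f$ have size $O((\log a)^{1/q})$ in $L_p(\Omega;L_q(dt/t;X))$, for every $1<p<\infty$.
2. Integrating over $a$ bounds the $g$-function of any order $0<\alpha<1/q$.
3. The composition of the $g$-functions of orders $\alpha$ and $\beta$ is exactly a constant times the $g$-function of order $\alpha+\beta$.

These steps replace all three stages above and treat all $p$ and $k$ at once. The analyticity estimate $\sup_t\|t\partial_tT_t\|<\infty$ on $L_p(\Omega;X)$ comes out as a corollary. The constant in (i) is $c(p,q,k)\,\mathfrak m^{\lfloor kq\rfloor+1}$. We do not claim the best dependence on $p$.

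The proof starts from two classical martingale facts on which [X1] also relies. They are stated in Section 2 and proved in the appendix, so no result of Littlewood–Paley–Stein theory is assumed.

Some ingredients have precedents. For $p=q$, Step 1 is [HN, Lemma 24]; it is used in [X1] only with $a=3$, whereas we use its decay as $a\to1$. Step 2 uses the Marchaud–Balakrishnan formula. Torrea and Zhang [TZ] iterated $g$-functions through $L_q(dt/t;X)$ to raise their order for the Poisson semigroup on $\mathbb R^n$. To my knowledge, it has not been observed before that the iteration can start below order $1/q$, where martingales alone suffice.

## 2. Preliminaries

Fix $1<p<\infty$, and let $X$ have martingale cotype $q$ with constant $\mathfrak m$.

The first classical fact is that the cotype inequality does not depend on the outer exponent ([P1], [P3, Theorem 4.51]). With $K=c(p,q)\,\mathfrak m$, every finite $X$-valued $L_p$-martingale satisfies
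$$\Big\|\Big(\sum_{j=1}^n\|M_j-M_{j-1}\|_X^q\Big)^{1/q}\Big\|_p\le K\|M_n\|_p. \tag{1}$$

The second is the standard consequence of (1) and Rota's theorem [R], which represents the functions $T_{t_j}f$ as the image of a reversed martingale under one conditional expectation. For every increasing sequence $(t_j)_{j\in\mathbb Z}$ of positive times,
$$\Big\|\Big(\sum_j\|(T_{t_{j+1}}-T_{t_j})f\|_X^q\Big)^{1/q}\Big\|_p\le K\|f\|_p. \tag{2}$$

For a family $u=(u_t)_{t>0}$ of $X$-valued functions, write
$$N(u)=N(u_t)=\Big\|\Big(\int_0^\infty\|u_t\|_X^q\,\frac{dt}t\Big)^{1/q}\Big\|_p .$$
This norm is invariant under the dilations $t\mapsto at$.

Our families are piecewise continuous in $t$, with values in $L_2(\Omega;X)$ or $L_p(\Omega;X)$, so they have jointly measurable versions. Suppose $u^n_t\to u_t$ in one of these spaces for almost every $t$. Then $u^n\to u$ locally in measure on $\Omega\times(0,\infty)$, and hence $N(u)\le\liminf N(u^n)$. We refer to this, and to the same statement with two time variables, as Fatou's lemma.

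For $\alpha>0$, the spectral theorem defines bounded operators on $L_2(\Omega)$,
$$Q_t^\alpha=(tA)^\alpha e^{-tA},$$
which are strongly continuous in $t$. We set $Q^0_t=T_t$. These operators act on the algebraic tensor product $L_2\otimes X$, where $t^k\partial_t^kT_t=(-1)^kQ_t^k$. Thus $\|G_kf\|_p=N(Q^k_tf)$.

## 3. The main argument

In this section $f\in L_2\otimes X$ and $\|f\|_p<\infty$.

### Step 1. Increments

*For every $a>1$,*
$$N(T_tf-T_{at}f)\le4qK(\log a)^{1/q}\|f\|_p. \tag{3}$$

*Proof.* Normalize $K\|f\|_p=1$ and put $u_t=T_tf$. For $b>1$, define a step function by $u^b_t=u_{b^j}$ for $b^j\le t<b^{j+1}$, $j\in\mathbb Z$. Each of these intervals has $dt/t$-measure $\log b$, so (2) gives
$$N(u^b_{bt}-u^b_t)\le(\log b)^{1/q}.$$
For each $t$, the difference $u^b_t-u^{b^2}_t$ is either $0$ or $u^b_t-u^b_{t/b}$. Hence also $N(u^b-u^{b^2})\le(\log b)^{1/q}$.

Sum this over $b=a^{1/2},a^{1/4},\dots$. Since $u^b_t\to u_t$ as $b\to1$, Fatou's lemma gives
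$$N(u-u^a)\le\sum_{l\ge1}(2^{-l}\log a)^{1/q}\le\tfrac32\,q\,(\log a)^{1/q}.$$
Finally, $N(u_{at}-u_t)\le2N(u-u^a)+N(u^a_{at}-u^a_t)\le(3q+1)(\log a)^{1/q}$. ∎

### Step 2. Small orders

*If $0<\alpha<1/q$, then $N(Q^\alpha_tf)\le c(\alpha,q)\,K\|f\|_p$.*

*Proof.* For $x\ge0$ we have
$$x^\alpha=c_\alpha\int_0^\infty(1-e^{-sx})\,\frac{ds}{s^{1+\alpha}},\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.$$
By the spectral theorem,
$$Q_t^\alpha f=c_\alpha\int_0^\infty\big(T_tf-T_{(1+s)t}f\big)\,\frac{ds}{s^{1+\alpha}} .$$
The integral converges absolutely in $L_2(\Omega;X)$, because $\|T_t-T_{(1+s)t}\|\le\min(s,1)$ on $L_2(\Omega)$. Minkowski's inequality and (3) give
$$N(Q^\alpha_tf)\le4q\,c_\alpha K\|f\|_p\int_0^\infty\frac{(\log(1+s))^{1/q}}{s^{1+\alpha}}\,ds .$$
The last integral is finite because $0<\alpha<1/q$. ∎

### Step 3. Orders add

Let $C_\alpha\in[0,\infty]$ be the least constant such that $N(Q^\alpha_tf)\le C_\alpha\|f\|_p$ for *all* spaces $X$ of martingale cotype $q$ with constant $\mathfrak m$, and all $f$ as above. Let $B$ denote Euler's beta function.

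*If $C_\alpha$ and $C_\beta$ are finite, then*
$$C_{\alpha+\beta}\le B(\alpha q,\beta q)^{-1/q}\,C_\alpha C_\beta . \tag{4}$$

*Proof.* Put $s=\theta r$ and $t=(1-\theta)r$, with $r>0$ and $0<\theta<1$. Then
$$Q_s^\alpha Q_t^\beta=\theta^\alpha(1-\theta)^\beta\,Q_r^{\alpha+\beta},\qquad \frac{ds}s\,\frac{dt}t=\frac{dr}r\,\frac{d\theta}{\theta(1-\theta)} .$$
Therefore, almost everywhere on $\Omega$,
$$\int_0^\infty\!\!\int_0^\infty\|Q_s^\alpha Q_t^\beta f\|_X^q\,\frac{dt}t\frac{ds}s=B(\alpha q,\beta q)\int_0^\infty\|Q_r^{\alpha+\beta}f\|_X^q\,\frac{dr}r. \tag{5}$$

By Fubini's theorem, $Y=L_q(dt/t;X)$ has martingale cotype $q$ with the same constant $\mathfrak m$. Apply the inequality of order $\alpha$ to the $Y$-valued function $H=(Q_t^\beta f)_{t>0}$, and then the inequality of order $\beta$ to $f$:
$$\Big\|\Big(\int_0^\infty\!\!\int_0^\infty\|Q_s^\alpha Q_t^\beta f\|_X^q\,\frac{dt}t\frac{ds}s\Big)^{1/q}\Big\|_p\le C_\alpha\|H\|_{L_p(\Omega;Y)}\le C_\alpha C_\beta\|f\|_p. \tag{6}$$
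Together, (5) and (6) give (4).

Since $H$ need not lie in $L_2\otimes Y$, the first inequality in (6) requires an approximation. Define $H^n$ by averaging $H$ with respect to $dt/t$ over each interval $[e^{j/n},e^{(j+1)/n})$, $|j|\le n^2$, and setting $H^n_t=0$ elsewhere. Then $H^n\in L_2\otimes Y$, and $\|H^n\|_Y\le\|H\|_Y$ by Jensen's inequality. Also $Q^\alpha_sH^n_t\to Q^\alpha_sQ^\beta_tf$ in $L_2(\Omega;X)$ for all $s,t$. Apply the inequality of order $\alpha$ to $H^n$ and use Fatou's lemma. ∎

### Conclusion

Given $k$, let $n=\lfloor kq\rfloor+1$, so that $k/n<1/q$. Step 2 gives $C_{k/n}\le c(p,q,k)\,\mathfrak m$. Applying (4) $n-1$ times, we obtain
$$C_k\le c(p,q,k)\,\mathfrak m^{\lfloor kq\rfloor+1}.$$
This proves Theorem 1(i) for $f\in L_2\otimes X$. The argument works equally for every real $k>0$.

## 4. Density and duality

Below, simple functions have support of finite measure, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing of $L_p(\Omega;X)$ with $L_{p'}(\Omega;X^*)$.

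### Part (i) for all $f\in L_p(\Omega;X)$

For simple $f$ and $k\ge1$, the identity $A^kT_tf=\int_t^\infty A^{k+1}T_sf\,ds$ reads
$$Q_t^kf=\int_t^\infty(t/s)^k\,Q_s^{k+1}f\,\frac{ds}s .$$
Hölder's inequality gives $\|Q_t^kf\|_X\le G_{k+1}f$. By Section 3, $Q^k_t$ therefore extends to $L_p(\Omega;X)$, and
$$\sup_{t>0}\|Q_t^k\|_{L_p(\Omega;X)\to L_p(\Omega;X)}<\infty\qquad(k=0,1,2,\dots). \tag{7}$$

Now test the identities $A^kT_t-A^kT_r=\int_t^rA^{k+1}T_s\,ds$ on simple functions. By (7), each map $t\mapsto A^kT_t$ is locally Lipschitz in operator norm. The identities therefore hold in operator norm, with continuous integrands. So $t\mapsto T_t$ is $C^\infty$ on $(0,\infty)$, and $t^k\partial_t^kT_t=(-1)^kQ^k_t$ on all of $L_p(\Omega;X)$.

Approximating $f$ by simple functions and using Fatou's lemma proves (i). ∎

### Part (ii)

This is the usual duality argument. The space $X^*$ has martingale cotype $q'$ with constant $2\tau$. Indeed, for an $X^*$-valued martingale $(M_j)$ and $X$-valued random variables $h_j$,
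$$\Big|\sum_j\mathbb E\langle h_j,M_j-M_{j-1}\rangle\Big|=\Big|\mathbb E\Big\langle\sum_j(\mathbb E_j-\mathbb E_{j-1})h_j,\,M_n\Big\rangle\Big|\le2\tau\Big(\sum_j\|h_j\|_q^q\Big)^{1/q}\|M_n\|_{q'}.$$
So (i), with exponent $q'$, and (7) hold on $L_{p'}(\Omega;X^*)$. The operators $Q^k_t$ are symmetric, so (7) holds on $L_p(\Omega;X)$ too, and so does the smoothness deduced from it.

Put
$$R_t=\sum_{j=0}^{2k-1}\frac{Q^j_{2t}}{j!},\qquad\kappa=\frac{4^k}{(2k-1)!}.$$
Differentiation gives $-t\partial_tR_t=\kappa(Q_t^k)^2$. For $f\in L_p(\Omega;X)$ and simple $h:\Omega\to X^*$, Hölder's inequality and part (i) for $X^*$ yield
$$|\langle(R_a-R_b)f,h\rangle|=\kappa\Big|\int_a^b\langle Q_t^kf,Q_t^kh\rangle\frac{dt}t\Big|\le C(p,q,k,\tau)\,\|G_kf\|_p\|h\|_{p'} .$$
As $a\to0$ and $b\to\infty$, the left side tends to $|\langle f-\mathsf Ff,h\rangle|$. For simple $f$ this follows from the spectral theorem. It extends to all $f$ because the $R_t$ are uniformly bounded by (7).

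Taking the supremum over $h$ gives $\|f-\mathsf Ff\|_p\le C\|G_kf\|_p$. This completes the proof of Theorem 1. ∎

## 5. Discrete time

The same three steps prove the discrete theorem [X1, Theorem 6], whose original proof also uses $H^\infty$ functional calculus. Let $T=S^2$ with $S$ symmetric submarkovian, and let $\mathsf F$ now be the projection onto the fixed points of $T$. Put
$$g_\alpha f=\Big(\sum_{n\ge0}(n+1)^{\alpha q-1}\|T^n(1-T)^\alpha f\|_X^q\Big)^{1/q}.$$

**Theorem 2.** *Let $1<p<\infty$ and $f\in L_p(\Omega;X)$.*

*(i) If $X$ has martingale cotype $q$, then $\|g_1f\|_p\le C\|f\|_p$ and $\sup_n(n+1)\|T^n(1-T)f\|_p\le C\|f\|_p$.*

*(ii) If $X$ has martingale type $q$, then $\|f-\mathsf Ff\|_p\le C\|g_1f\|_p$.*

*The constants depend only on $p$, $q$ and the cotype or type constant.*

Every uniformly convex space has some finite martingale cotype [P1]. So the second bound in (i) gives the analyticity of $T$ asserted in [X1, Theorem 5].

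*Proof.* (i) By density we may take $f$ as in Section 3. Set $T_t=T^{\lfloor t\rfloor}$. Inequality (2) holds for this family (see the appendix). Hence so does (3), since $u_t^b\to u_t$ for every non-integer $t$.

Let $0<\alpha<1/q$. The binomial series gives $(1-x)^\alpha=\sum_{l\ge1}\gamma_l(1-x^l)$ on $[0,1]$, with $0<\gamma_l\le c\,l^{-1-\alpha}$. If $\lfloor t\rfloor=n$ and $\lfloor r\rfloor=n+l$, then $0<r-t\le2l$. So for $n\le t<n+1$,
$$t^\alpha\|T^n(1-T)^\alpha f\|_X\le c\,t^\alpha\!\int_t^\infty\frac{\|T_tf-T_rf\|_X}{(r-t)^{1+\alpha}}\,dr=c\int_0^\infty\|T_tf-T_{(1+s)t}f\|_X\,\frac{ds}{s^{1+\alpha}} .$$
Also $(n+1)^{\alpha q-1}\le\int_n^{n+1}t^{\alpha q}\,dt/t$. As in Step 2, Minkowski's inequality and (3) give $\|g_\alpha f\|_p\le cK\|f\|_p$.

In Step 3, take for $Y$ the space $\ell_q(X)$ with weights $(j+1)^{\beta q-1}$. Take $H=(T^j(1-T)^\beta f)_{j\ge0}$, approximated by its finite truncations. Replace (5) by the Riemann sum estimate
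$$\sum_{i+j=n}(i+1)^{\alpha q-1}(j+1)^{\beta q-1}\ge c(\alpha,\beta,q)\,(n+1)^{(\alpha+\beta)q-1},$$
valid for all $\alpha,\beta>0$. Thus admissible orders add, and $\|g_1f\|_p\le C\|f\|_p$.

For the second bound we may assume $q\ge p$, because (1) shows that $X$ has martingale cotype $\max(p,q)$. The norms $\|T^j(1-T)f\|_p$ are nonincreasing in $j$. By Minkowski's inequality,
$$\frac{(n+1)^q}q\,\|T^n(1-T)f\|_p^q\le\sum_{j=0}^n(j+1)^{q-1}\|T^j(1-T)f\|_p^q\le\|g_1f\|_p^q .$$

(ii) Put $R_n=T^{2n}+nT^{2n}(1-T^2)$. Then $R_0=1$ and $R_j-R_{j+1}=(j+1)T^{2j}(1-T^2)^2$. By Hölder's inequality and part (i) for $X^*$,
$$|\langle f-R_nf,h\rangle|=\Big|\sum_{j<n}(j+1)\big\langle T^j(1-T)f,\;T^j(1-T)(1+T)^2h\big\rangle\Big|\le4C\|g_1f\|_p\|h\|_{p'} .$$
The $R_n$ are uniformly bounded on $L_p(\Omega;X)$, by the second bound in (i) for $X^*$. They converge strongly to $\mathsf F$ on $L_2(\Omega)$, since $0\le T\le1$ there. We conclude as in Section 4. ∎

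## Appendix. Proofs of the two classical facts

These standard arguments are included only to make the paper self-contained.

### Proof of (1)

We use Davis's decomposition [D] and a good-$\lambda$ inequality as in [B]. Let $d_j=M_j-M_{j-1}$, $D_0=0$ and $D_j=\max_{i\le j}\|d_i\|$. Put
$$e_j=d_j1_{\{\|d_j\|>2D_{j-1}\}},\qquad b_j=e_j-\mathbb E_{j-1}e_j,\qquad a_j=d_j-b_j .$$
Then $(a_j)$ is a martingale difference sequence, $\|a_j\|\le4D_{j-1}$, and $\|e_j\|\le2(D_j-D_{j-1})$. Set
$$V_j=\Big(\sum_{i\le j}\|a_i\|^q\Big)^{1/q},\qquad W_j=\max\Big(4D_j,\ \max_{i\le j}\|a_1+\dots+a_i\|\Big).$$
Doob's inequality and its dual form give
$$\Big\|\sum_j\|b_j\|\Big\|_p+\|W_n\|_p\le c_p\|M_n\|_p .$$
It remains to bound $V_n$.

Let $\lambda>0$ and $0<\delta\le\frac12$, and let $I_j$ be the predictable indicator of $\{V_{j-1}>\lambda,\ W_{j-1}\le\delta\lambda\}$. The indices with $I_j=1$ form an interval, so
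$$\Big\|\sum_jI_ja_j\Big\|\le3\delta\lambda\,1_{\{V_n>\lambda\}}.$$
On $\{V_n>2\lambda,\ W_n\le\delta\lambda\}$ we have $(\sum_jI_j\|a_j\|^q)^{1/q}\ge\lambda/2$. The cotype inequality for the differences $I_ja_j$ therefore gives
$$\mathbb P(V_n>2\lambda)\le(6\mathfrak m\delta)^q\,\mathbb P(V_n>\lambda)+\mathbb P(W_n>\delta\lambda).$$
Choose $\delta$ with $(6\mathfrak m\delta)^q=2^{-p-1}$ and integrate against $p\lambda^{p-1}d\lambda$. This yields $\|V_n\|_p\le4\delta^{-1}\|W_n\|_p\le c(p,q)\,\mathfrak m\|M_n\|_p$. ∎

### Proof of (2)

Let $S_1,\dots,S_n$ be symmetric submarkovian, and put $U_0=1$ and $U_j=S_1\cdots S_jS_j\cdots S_1$. We show that
$$\Big\|\Big(\sum_{j=1}^n\|(U_j-U_{j-1})f\|_X^q\Big)^{1/q}\Big\|_p\le K\|f\|_p. \tag{8}$$
Given $0=t_0<\dots<t_n$, the choice $S_j=T_{(t_j-t_{j-1})/2}$ gives $U_j=T_{t_j}$, and (2) follows by monotone convergence. For Section 5, take $S_j=S^{\lfloor t_j\rfloor-\lfloor t_{j-1}\rfloor}$.

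*Finite $\Omega$, with $S_j1=1$.* This is Rota's construction. Normalize $\mu$ to be a probability, and let $(Z_0,\dots,Z_n)$ have the law
$$\mu(x_0)S_1(x_0,x_1)\cdots S_n(x_{n-1},x_n).$$
By symmetry, the product of the first $j+1$ factors equals $\mu(x_j)S_j(x_j,x_{j-1})\cdots S_1(x_1,x_0)$. Hence
$$M_j:=\mathbb E[f(Z_0)\mid Z_j,\dots,Z_n]=(S_j\cdots S_1f)(Z_j),\qquad\mathbb E[M_j\mid Z_0]=(U_jf)(Z_0).$$
Apply (1) to the martingale $M_n,\dots,M_0=f(Z_0)$. Since $\mathbb E[\,\cdot\mid Z_0]$ is a contraction on $L_p(\ell_q(X))$, we get (8).

*Finite $\Omega$, with $S_j1\le1$.* On $\Omega\times\{\pm1\}$, with the uniform measure on the signs, define
$$\widetilde S_jh(x,\varepsilon)=S_j[h(\cdot,\varepsilon)](x)+\big(1-S_j1(x)\big)\frac{h(x,1)+h(x,-1)}2 .$$
These operators are symmetric, preserve positivity and fix $1$. They satisfy $\widetilde S_j(\varepsilon f)=\varepsilon S_jf$. Apply the previous case to $\varepsilon f$.

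*General $\Omega$.* Let $\pi$ be a finite family of disjoint sets of finite positive measure. Let $E_\pi$ average over each of these sets and vanish outside their union. The operators $E_\pi S_jE_\pi$ are symmetric submarkovian on the finite space $\pi$, so (8) holds for them and $E_\pi f$. Direct the families $\pi$ by inclusion of the ranges of $E_\pi$. Then the contractions $E_\pi$ converge strongly to the identity on $L_p(\Omega;X)$, and (8) passes to the limit. ∎
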